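\documentclass[10pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{GCCC}{Generalized Cosmetic Crossing Conjecture}
\newtheorem*{againMain}{Theorem~\ref{thm:main}}
\newtheorem*{againDetect}{Theorem~\ref{thm:detect}}
\newtheorem*{againShift}{Theorem~\ref{thm:shift}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HFhat}{\widehat{\mathrm{HF}}}
\newcommand{\CFhat}{\widehat{\mathrm{CF}}}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\KhC}{KhC}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of the cosmetic crossing conjecture\\ for split links}
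\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang proved that twisting a nontrivial band on a split two-component link never produces the same knot twice. We give a short proof that covers half twists and unoriented knots. As in the original proof, the knots are told apart by Khovanov homology. The new step is an elementary gluing argument. If twisting did not change Khovanov homology, then an auxiliary family of knots would have Khovanov homology of constant dimension, whereas the Heegaard Floer homology of their branched double covers grows at least linearly.
\end{abstract}

\tableofcontents

\section{Introduction}

According to the cosmetic crossing conjecture of X.-S. Lin (Problem 1.58 of \cite{Kir}), only nugatory crossing changes can preserve the type of an oriented knot. The question is conveniently posed in terms of bands.

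A \textit{band} $b$ on a two-component link $L\subset S^3$ is an embedded rectangle that meets $L$ exactly in two opposite sides, one on each component. Trading these sides for the other two turns $L$ into a knot $K_b$. We write $b+n/2$ for the band obtained by inserting $n$ half twists in $b$. The band is \textit{trivial} if some sphere separating the components of $L$ meets it transversely in one arc. Every crossing change relates $K_b$ and $K_{b+1}$ for some $L$ and $b$, and it is nugatory when $b$ is trivial. Allowing any number of full twists leads to the following form of the conjecture.

\begin{GCCC}
If $K_b$ and $K_{b+n}$ are isotopic oriented knots for some integer $n\neq0$, then $L$ is split and $b$ is trivial.
\end{GCCC}

\subsection{Statement of results}

Wang settled the conjecture for split links in a strong form. Our purpose is to give a shorter proof of his theorem.

\begin{thm}[Theorem 1.1 of \cite{Wan}]\label{thm:main}
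Suppose that $b$ is a nontrivial band on a split two-component link. For integers $m\neq n$, the knots $K_{b+m/2}$ and $K_{b+n/2}$ are not isotopic, even as unoriented knots.
\end{thm}

We work over $\F=\Z/2$, and $h^iq^jW$ denotes the bigraded vector space $W$ with its homological grading raised by $i$ and its quantum grading raised by $j$. The band gives a saddle map on Khovanov homology, and we set
\[
H_b=\coker\bigl(\Kh(L)\to\Kh(K_b)\bigr).
\]
Theorem~\ref{thm:main} follows from the next two statements. Together they recover Wang's theorems that Khovanov homology detects the trivial band and shifts under twisting (Theorems 1.7 and 1.8 of \cite{Wan}).

\begin{thm}\label{thm:detect}
If $L$ is split and $b$ is nontrivial, then $H_b\neq0$.
\end{thm}

\begin{thm}\label{thm:shift}
Suppose that $L$ is split, and let $K_\#$ be the connected sum of its components. For every band $b$ on $L$ and every $n\in\Z$, there is a bigraded isomorphism
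\[
\Kh(K_{b+n/2})\cong\Kh(K_\#)\oplus h^nq^{2n}H_b.
\]
\end{thm}

\begin{rem}
The difficulty lies in Theorem~\ref{thm:detect}. Wang obtains it from a sutured manifold hierarchy, a minus version of sutured instanton homology that he develops for the purpose, ribbon concordance maps, and functoriality of the Kronheimer--Mrowka spectral sequence. Kotelskiy, Lidman, Moore, Watson and Zibrowius gave a second proof of Wang's theorem (Theorem 1.3 of \cite{KLMWZ}). It uses the classification of Khovanov complexes of four-ended tangles by immersed curves, and their theorem that these curves detect split tangles (Theorem 1.6 of \cite{KLMWZ}) is close in content to Theorem~\ref{thm:detect}. We invoke none of these results. Floer homology enters our argument only through one numerical inequality, Proposition~\ref{prop:growth}. We do not reprove the theorems of \cite{Wan} about knot Floer homology and instanton homology.
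\end{rem}

\begin{rem}
When $L$ is the unlink, Hedden and Watson distinguished the knots $K_{b+n}$ by Khovanov homology (Theorem 3.2 of \cite{HW}), and Daemi, Lidman and Miller Eismeier later did so by filtered instanton homology \cite{DLME}. Lee has proved the generalized conjecture for knots whose branched double cover is an L-space \cite{Lee}.
\end{rem}

\subsection{Outline of the argument}

Let $T$ be the tangle formed by $L$ outside a ball around $b$. Filling the ball with a tangle $S$ gives a link $T(S)$. Let $\widehat S$ be the link obtained in the same way after replacing $T$ by two crossingless arcs with the same endpoints.

Since $L$ is split, $\Kh(L)$ is a free module, of some rank $c$, over the ring generated by the two basepoint operators. This determines the kernel of the saddle map. Theorem~\ref{thm:shift} then follows from the skein exact sequence, which was used for the same purpose in \cite{HW,Wan}.

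Now suppose that $H_b=0$. A basis of the free module $\Kh(L)$ gives a chain map from $c$ copies of the Khovanov complex of $\widehat S$ to that of $T(S)$. This map is a quasi-isomorphism when $S$ has no crossings, and hence for all $S$. Thus
\[
\dim\Kh(T(S))=c\cdot\dim\Kh(\widehat S).
\]
We apply this to a sequence of tangles $S_n$. Take a small circle $C$ around $b$, and join it to $K_b$ by a second band with $n$ half twists. Each $\widehat{S}_n$ is the unknot, so $\dim\Kh(T(S_n))$ is constant. But if $b$ is nontrivial, then $K_b\cup C$ is nonsplit, and twisting a band on a nonsplit link makes the dimension of Khovanov homology tend to infinity.

\section{Bands and tangles}

In this section we fix notation and construct the tangles $S_n$. Throughout, $b$ is a band on a two-component link $L$.

\subsection{Preliminaries}\label{subsec:tangles}

Let $B$ be a ball neighborhood of $b$, and let $T$ be the part of $L$ outside $B$. Choose a diagram in which $B$ projects to a small round disc, $T$ projects to the outside of that disc, and $b$ lies flat and runs from left to right. One strand of $T$ joins the two left endpoints, and the other joins the two right endpoints.

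A \textit{tangle} $S$ in $B$ will always have these four endpoints, and may have closed components. We write $T(S)$ for the link $T\cup S$. We write $\widehat S$ for the link obtained from $S$ by joining the two left endpoints, and likewise the two right endpoints, by crossingless arcs outside $B$. For the tangles in Figure~\ref{fig:tangles},
\[
T(E_0)=L,\qquad T(E_1)=K_b,\qquad T(E_+)=K_{b+1/2}.
\]
The last equation fixes the handedness of a positive half twist. For either orientation of $T(E_+)$, the two upper ends both point into $B$ or both point out of it. So the crossing of $E_+$ is positive, with $0$-resolution $E_0$ and $1$-resolution $E_1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\begin{scope}
\draw[dotted] (0,0) circle (1);
\draw[thick] (135:1) to[out=-45,in=45] (225:1);
\draw[thick] (45:1) to[out=225,in=135] (-45:1);
\node at (0,-1.45) {$E_0$};
\end{scope}
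\begin{scope}[xshift=2.7cm]
\draw[dotted] (0,0) circle (1);
\draw[thick] (135:1) to[out=-45,in=225] (45:1);
\draw[thick] (225:1) to[out=45,in=135] (-45:1);
\node at (0,-1.45) {$E_1$};
\end{scope}
\begin{scope}[xshift=5.4cm]
\draw[dotted] (0,0) circle (1);
\draw[thick] (225:1) -- (45:1);
\draw[thick] (135:1) -- (135:.2);
\draw[thick] (-45:.2) -- (-45:1);
\node at (0,-1.45) {$E_+$};
\end{scope}
\begin{scope}[xshift=10.3cm]
\draw[dotted] (-2.2,-1) rectangle (2.2,1);
\draw[thick] (-2.2,.3) -- (-1.8,.3) arc (90:-90:.3) -- (-2.2,-.3);
\draw[thick] (2.2,.3) -- (1.8,.3) arc (90:270:.3) -- (2.2,-.3);
\draw (-.5,-.55) rectangle (.5,.55);
\node at (0,0) {$S$};
\draw[thick] (-.5,.3) -- (-.7,.3) arc (90:270:.3) -- (-.5,-.3);
\draw[thick] (.5,.3) -- (.7,.3) arc (90:-90:.3) -- (.5,-.3);
\draw[densely dashed] (-1.5,0) -- (-1,0);
\draw[densely dashed] (1,0) -- (1.5,0);
\node at (0,-1.45) {$\widehat S\sqcup E_0$};
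\end{scope}
\end{tikzpicture}
\caption{Tangles in $B$. On the right, saddles along the two dashed arcs turn $\widehat S\sqcup E_0$ into $S$.}
\label{fig:tangles}
\end{figure}

The plane halfway between the left and right endpoints meets $B$ in a disc $D$. This disc misses $L$ and cuts across $b$ in a single arc $\alpha$. Its boundary $C\subset\partial B$ is the \textit{linking circle} of $b$.

\subsection{An auxiliary family of knots}

The first lemma is standard, and we include its proof for completeness.

\begin{lem}\label{lem:nonsplit}
If $b$ is nontrivial, then the link $K_b\cup C$ is nonsplit.
\end{lem}

\begin{proof}
Suppose that $K_b\cup C$ is split, and let $M$ be its exterior. Since $C$ is unknotted, its longitude is null-homotopic in $M$. So the pair of pants $P=D\cap M$ is not $\pi_1$-injective, and by the loop theorem it has a compressing disc. Every essential simple closed curve in $P$ is parallel to a boundary component, and the meridian of $K_b$ is nonzero in $H_1(M;\Z)$. Hence the boundary of the compressing disc is parallel to $C$ in $D\setminus K_b$. Sliding it out to $C$ gives a disc $D'$ with boundary $C$ and with interior disjoint from $D\cup K_b$.

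There is an ambient isotopy that preserves $K_b$ and shrinks $b$ lengthwise toward $\alpha$, dragging $L$ along. Since $D'$ misses $\alpha$, we may therefore assume that it misses $b$. The sphere $D\cup D'$ then meets $L\cup b=K_b\cup b$ only in $\alpha$. The band crosses this sphere once, so the components of $L$ lie on opposite sides of it, and $b$ is trivial.
\end{proof}

Choose a band $a\subset B$ on the link $K_b\cup C$ that meets $\partial B$ only in its side on $C$. For $n\geq0$, let $J_n$ be the knot obtained from $K_b\cup C$ using the band $a+n/2$. After pushing what remains of $C$ slightly into $B$, we have $J_n=T(S_n)$ for a tangle $S_n$ in $B$.

\begin{lem}\label{lem:unknot}
For every $n$, the closure $\widehat{S}_n$ is the unknot.
\end{lem}

\begin{proof}
The knot $\widehat{S}_n$ is obtained from $\widehat{E}_1\cup C$ using the band $a+n/2$. The circle $C$ bounds a disc outside $B$ that passes between the two closing arcs. The union of this disc with the band is an embedded disc that meets the unknot $\widehat{E}_1$ only in an arc of its boundary. Pushing that arc across the disc is an isotopy from $\widehat{E}_1$ to $\widehat{S}_n$.
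\end{proof}

\section{Heegaard Floer homology}\label{sec:HF}

After quoting four general results about $3$-manifolds and branched covers, we deduce that twisting a band on a nonsplit link makes Khovanov homology large.

\subsection{Preliminaries}

Let $\Sigma(J)$ denote the double cover of $S^3$ branched over a link $J$, and let $\Khr$ denote reduced Khovanov homology. Over $\F$ we have $\dim\Kh(J)=2\dim\Khr(J)$ (Corollary 3.2.C of \cite{Shu}).

\begin{thm}[Corollary 1.2 of \cite{OS05}]\label{thm:OS}
For every link $J\subset S^3$, we have $\dim\Khr(J)\geq\dim\HFhat(\Sigma(J))$.
\end{thm}

\begin{prop}[Proposition 5.1 of \cite{HN10}]\label{prop:HN}
If $J$ is nonsplit, then $\Sigma(J)$ has no $S^1\times S^2$ summand. Equivalently, every embedded sphere in $\Sigma(J)$ separates.
\end{prop}

Let $\gamma$ be an oriented knot in a closed, connected, oriented $3$-manifold $Y$. Letting $\beta\in H_2(Y;\Z)$ act by $t^{\beta\cdot\gamma}$ defines a twisted Heegaard Floer complex $\CFhat_\gamma(Y)$, which is a finitely generated free $\F[t^{\pm1}]$-module with a differential (Section 8 of \cite{OS04}). For an $\F[t^{\pm1}]$-module $W$, write $\HFhat_\gamma(Y;W)$ for the homology of $\CFhat_\gamma(Y)\otimes_{\F[t^{\pm1}]}W$.

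\begin{thm}[Theorem 1.1 of \cite{AL}, sharpening \cite{Ni}]\label{thm:AL}
If every embedded sphere in $Y$ has algebraic intersection number zero with $\gamma$, then $\HFhat_\gamma(Y;\F(t))\neq0$.
\end{thm}

\noindent The statement in \cite{AL} uses the Novikov field twisted by a closed $2$-form. We take the form to be Poincar\'e dual to $\gamma$, so that the Novikov field is simply a field extension of $\F(t)$.

\begin{thm}[Section 5 of \cite{HM}, extending Theorem 9.14 of \cite{OS04}]\label{thm:triangle}
Let $\mu$ be the meridian of $\gamma$, let $\lambda$ be a framing, and let $n\geq1$. There is an exact triangle whose three terms are
\[
\HFhat(Y_\lambda(\gamma)),\qquad \HFhat(Y_{\lambda+n\mu}(\gamma)),\qquad \HFhat_\gamma\bigl(Y;\F[t]/(t^n-1)\bigr).
\]
\end{thm}

\noindent The references treat $\mathrm{HF}^+$. As usual, the triangle comes from a $U$-equivariant quasi-isomorphism with a mapping cone, and restricting to the kernel of $U$ on the chain level gives the version above.

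\subsection{Growth under twists of a band}

\begin{prop}\label{prop:growth}
Let $a$ be a band on a nonsplit two-component link $L'$, and let $J_n$ be the knot obtained from $L'$ using $a+n/2$. Then for all $n\geq1$,
\[
\dim\Kh(J_0)+\dim\Kh(J_n)\geq2n.
\]
\end{prop}

\begin{proof}
Let $Y=\Sigma(L')$. A ball neighborhood of $a$ lifts to a solid torus in $Y$, whose core we call $\gamma$. The knots $J_n$ arise by replacing the rational tangle $\infty$ in this ball with consecutive integer tangles. By the Montesinos trick \cite{Mon}, $\Sigma(J_0)$ and $\Sigma(J_n)$ are therefore surgeries on $\gamma$ along two framings that differ by $n$ meridians.

Let $N$ be the rank of the free module $\CFhat_\gamma(Y)$, and let $r$ be the rank of its differential $\partial$ over $\F(t)$. Proposition~\ref{prop:HN} and Theorem~\ref{thm:AL} give
\[
N-2r=\dim_{\F(t)}\HFhat_\gamma(Y;\F(t))\geq1.
\]
The Smith normal form of $\partial$ over $\F[t^{\pm1}]$ has $r$ nonzero entries, so the reduction of $\partial$ modulo $t^n-1$ has rank at most $nr$ over $\F$. Hence
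\[
\dim_\F\HFhat_\gamma\bigl(Y;\F[t]/(t^n-1)\bigr)\geq nN-2nr\geq n.
\]
Theorem~\ref{thm:triangle} now gives $\dim\HFhat(\Sigma(J_0))+\dim\HFhat(\Sigma(J_n))\geq n$, and Theorem~\ref{thm:OS} completes the proof.
\end{proof}

\begin{rem}
That these dimensions are unbounded is known. Wang proved it by way of knot Floer homology and Dowlin's spectral sequence (Proposition 1.7 and Remark 1.8 of \cite{WanP}). The proof above combines ingredients of Lipshitz and Sarkar's split link detection theorem \cite{LS} with a dimension count of the kind used by Hedden and Mark \cite{HM}.
\end{rem}

\section{Khovanov homology}

From now on $L$ is split. We compute the kernel of the saddle map in section~\ref{subsec:KhPrelim}, prove Theorem~\ref{thm:detect} in section~\ref{subsec:detect}, and prove Theorems~\ref{thm:shift} and \ref{thm:main} in section~\ref{subsec:shift}.

\subsection{Preliminaries}\label{subsec:KhPrelim}

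The Khovanov complex $\KhC$ of a diagram \cite{Kho00} assigns a tensor factor $V=\F[X]/(X^2)$ to each circle of each complete resolution. Its differential is built from the multiplication $m$ of $V$ and the comultiplication
\[
\Delta(1)=1\otimes X+X\otimes1,\qquad\Delta(X)=X\otimes X,
\]
both of which lower the quantum grading by $1$. A resolution that uses the $1$-resolution $k$ times is shifted by $h^{k-n_-}q^{k+n_+-2n_-}$, where $n_\pm$ count the positive and negative crossings.

A planar saddle between two diagrams induces a chain map, given by $m$ or $\Delta$ on each resolution. A basepoint on a diagram induces a chain map of bidegree $(0,-2)$, given by multiplication by $X$ on the circle through the basepoint. Basepoint maps commute with saddle maps.

Let $x$ and $y$ be the basepoint maps at the upper left and upper right endpoints of $T$. These points lie on different components of $L$, and they make $\Kh(L)$ a module over
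\[
R=\F[x,y]/(x^2,y^2).
\]
Up to isomorphism, this module does not depend on the diagram or on where the basepoints lie on their components (Proposition 2.2 of \cite{HN13}). A split diagram shows that it is the tensor product of the Khovanov homologies of the two components. The Khovanov homology of a knot over $\F$ is free over $\F[X]/(X^2)$ (Section 3.2 of \cite{Shu}). Therefore
\[
\Kh(L)\cong R^c\quad\text{for some integer }c.
\]

Let $f\colon\KhC(T(E_0))\to\KhC(T(E_1))$ be the saddle map, so that $H_b$ is the cokernel of $f_*\colon\Kh(L)\to\Kh(K_b)$.

\begin{lem}\label{lem:kernel}
In $\Kh(L)$ we have $\im(x+y)=\ker f_*=\ker(x+y)$.
\end{lem}

\begin{proof}
The two basepoints lie on the same arc of $E_1$, so $f\circ(x+y)=(x+y)\circ f=0$.

Let $g$ be the saddle map in the reverse direction. We claim that $g\circ f=x+y$. On a resolution in which the arcs of $E_0$ lie on different circles, $g\circ f=\Delta\circ m$ is multiplication by $X\otimes1+1\otimes X$. On a resolution in which they lie on the same circle, both $m\circ\Delta$ and $x+y$ are multiplication by $2X=0$.

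It follows that $\im(x+y)\subseteq\ker f_*\subseteq\ker(x+y)$. On $R$, the image and the kernel of $x+y$ are both spanned by $x+y$ and $xy$. So they also agree on the free module $\Kh(L)$.
\end{proof}

\subsection{Detecting the trivial band}\label{subsec:detect}

The next proposition is the key step. The map in its proof is the usual gluing map from the Khovanov homology of tangles \cite{Kho02,BN}, but we need no results from that theory.

\begin{prop}\label{prop:gluing}
If $H_b=0$, then $\dim\Kh(T(S))=c\cdot\dim\Kh(\widehat S)$ for every tangle $S$ in $B$.
\end{prop}

\begin{proof}
We ignore gradings. Choose $c$ cycles in $\KhC(T(E_0))$ that represent an $R$-basis of $\Kh(L)$. Their $\F$-span $Z$ is a $c$-dimensional subcomplex with zero differential.

Given a diagram of $S$, draw $\widehat S$ between the two arcs of $E_0$ as in Figure~\ref{fig:tangles}. The two saddles shown there turn the disjoint union $\widehat S\sqcup T(E_0)$ into $T(S)$. They induce a chain map on $\KhC(\widehat S)\otimes_\F\KhC(T(E_0))$, which we restrict to
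\[
\Phi_S\colon\KhC(\widehat S)\otimes_\F Z\longrightarrow\KhC(T(S)).
\]
It suffices to show that $\Phi_S$ is a quasi-isomorphism.

Suppose that $S=E_0$. Then $\widehat S$ consists of two circles, so $\KhC(\widehat S)=R$. The saddles merge one circle into each arc of $E_0$, so $\Phi_S(u\otimes z)=uz$. This is a quasi-isomorphism by the choice of $Z$.

Suppose that $S=E_1$. Then $\widehat S$ is one circle, and we identify $\KhC(\widehat S)$ with $\F[x]/(x^2)\subset R$. The first saddle merges this circle into the left arc of $E_0$, and the second saddle is then $f$. So $\Phi_S(u\otimes z)=f(uz)$. Since $R=\F[x]/(x^2)\oplus(x+y)R$, the map $u\otimes z\mapsto[uz]$ is an isomorphism onto a complement of $(x+y)\Kh(L)$ in $\Kh(L)$. By Lemma~\ref{lem:kernel}, $f_*$ takes this complement isomorphically onto $\im f_*$, which is all of $\Kh(K_b)$ because $H_b=0$.

Any other crossingless diagram is $E_0$ or $E_1$ together with some closed circles. Each circle tensors $\Phi_S$ with the identity of $V$, so $\Phi_S$ is again a quasi-isomorphism.

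Finally, suppose that $S$ has a crossing, with $0$- and $1$-resolutions $S'$ and $S''$. The two saddles take place away from this crossing, so $\Phi_{S''}$, $\Phi_S$ and $\Phi_{S'}$ form a map between the short exact sequences
\begin{gather*}
0\to\KhC(\widehat{S''})\otimes Z\to\KhC(\widehat S)\otimes Z\to\KhC(\widehat{S'})\otimes Z\to0,\\
0\to\KhC(T(S''))\to\KhC(T(S))\to\KhC(T(S'))\to0.
\end{gather*}
The five lemma and induction on the number of crossings of $S$ finish the proof.
\end{proof}

\begin{againDetect}
If $L$ is split and $b$ is nontrivial, then $H_b\neq0$.
\end{againDetect}

\begin{proof}
Suppose that $H_b=0$, and consider the knots $J_n=T(S_n)$. By Lemma~\ref{lem:unknot} and Proposition~\ref{prop:gluing}, $\dim\Kh(J_n)=2c$ for all $n$. These knots come from twisting a band on $K_b\cup C$, which is nonsplit by Lemma~\ref{lem:nonsplit}. Proposition~\ref{prop:growth} then gives $4c\geq2n$ for all $n\geq1$, a contradiction.
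\end{proof}

\subsection{Shifting under half twists of the band}\label{subsec:shift}

\begin{againShift}
Suppose that $L$ is split, and let $K_\#$ be the connected sum of its components. For every band $b$ on $L$ and every $n\in\Z$, there is a bigraded isomorphism
\[
\Kh(K_{b+n/2})\cong\Kh(K_\#)\oplus h^nq^{2n}H_b.
\]
\end{againShift}

\begin{proof}
Since $L$ has linking number zero, the numbers of positive and negative crossings of $T$ do not depend on how its two strands are oriented. So $f$ has bidegree $(0,-1)$. The diagram $T(E_+)$ has one additional crossing, which is positive, so its Khovanov complex is the mapping cone of
\[
f\colon q\,\KhC(T(E_0))\longrightarrow hq^2\,\KhC(T(E_1)).
\]
Put $A=q\ker f_*$. The long exact sequence of the cone gives
\begin{equation}\label{eq:next}
\Kh(K_{b+1/2})\cong A\oplus hq^2H_b.
\end{equation}
By Lemma~\ref{lem:kernel}, $x+y$ induces an isomorphism $\Kh(L)/\ker f_*\to\ker f_*$ of bidegree $(0,-2)$. Hence $\Kh(L)/\ker f_*\cong qA$ and $\im f_*\cong A$, so
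\begin{equation}\label{eq:this}
\Kh(L)\cong q^{-1}A\oplus qA,\qquad\Kh(K_b)\cong A\oplus H_b.
\end{equation}
The first isomorphism in \eqref{eq:this} shows that the Poincar\'e polynomial of $A$ depends only on $L$. Apply the second to the band $b+1/2$ and compare with \eqref{eq:next}. This gives $H_{b+1/2}\cong hq^2H_b$ for every band $b$ on $L$, and therefore
\[
\Kh(K_{b+n/2})\cong A\oplus h^nq^{2n}H_b\qquad\text{for all }n\in\Z.
\]
To identify $A$, take a trivial band $b_0$ with $K_{b_0}=K_\#$. Then $K_{b_0+1}$ is also $K_\#$, so $H_{b_0}\cong h^2q^4H_{b_0}$. As $H_{b_0}$ is finite-dimensional, it must vanish, and $A\cong\Kh(K_\#)$.
\end{proof}

\begin{againMain}
Suppose that $b$ is a nontrivial band on a split two-component link. For integers $m\neq n$, the knots $K_{b+m/2}$ and $K_{b+n/2}$ are not isotopic, even as unoriented knots.
\end{againMain}

\begin{proof}
Let $p\in\Z[h^{\pm1},q^{\pm1}]$ be the Poincar\'e polynomial of $H_b$, which is nonzero by Theorem~\ref{thm:detect}. By Theorem~\ref{thm:shift}, the Poincar\'e polynomials of $\Kh(K_{b+m/2})$ and $\Kh(K_{b+n/2})$ differ by $(h^mq^{2m}-h^nq^{2n})\,p\neq0$. The Khovanov homology of a knot does not depend on its orientation, so the two unoriented knots are distinct.
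\end{proof}

\phantomsection
\end{document}
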